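\documentclass[11pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremX}{Theorem}
\newtheorem{corollaryX}[theoremX]{Corollary}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\AA{\mathbb{A}}
\def\bbD{\mathbb{D}}
\def\O{\mathcal{O}}
\def\LL{\mathbb{L}}
\def\TT{\mathbb{T}}
\def\T{\mathrm{T}}
\def\sA{\mathscr{A}}
\def\dSt{\mathrm{dSt}}
\def\Symp{\mathrm{Symp}}
\def\pSymp{\mathrm{pSymp}}
\def\Map{\mathrm{Map}}
\def\Spec{\mathrm{Spec}}
\def\Tot{\mathrm{Tot}}
\def\DR{\mathrm{DR}}
\def\Fil{\mathrm{Fil}}
\def\fib{\mathrm{fib}}
\def\cof{\mathrm{cof}}
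\def\id{\mathrm{id}}
\def\ddr{d_{\mathrm{DR}}}
\def\dual{^{\vee}}
\def\cart{\ar@{}[rd]|{\Box}}

\begin{document}

\title{Symplectic pushforwards via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that base change of locked shifted symplectic fibrations along a finitely presented morphism of derived stacks has a right adjoint.

The pushforward is defined by a fiber square involving spaces of locked forms. We evaluate this square on the dual numbers. By Cartan's formula, the outcome is a cartesian square of perfect complexes, and all the required non-degeneracy follows from it. We use neither the non-degeneracy of shifted cotangent bundles nor any Lagrangian intersection theorem. The former comes out as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

The goal of this paper is a direct proof of the existence of {\em symplectic pushforwards}, discovered by Park \cite{Park}. For a derived stack $B$ with a shifted function $w$, let $\Symp^w_{B,d}$ be the category of $d$-shifted $w$-locked symplectic fibrations over $B$, with Lagrangian correspondences as morphisms. Dropping the finiteness and non-degeneracy conditions gives a larger category $\pSymp^w_{B,d}$. (Both are recalled in \S\ref{ss:Cat}.) We prove the main theorem of \cite{Park} in its original generality.

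\begin{theoremX}[Symplectic pushforwards, {\cite[Thm.~2.2.1]{Park}}]\label{Thm:A}
For every finitely presented morphism of derived stacks $p:U\to B$, every integer $d$, and every $w:B\to\AA^1[d+2]$, the pullback functor has a right adjoint,
\[\xymatrix{
p^*:\Symp^w_{B,d} \ar@<.4ex>[r] & \ar@<.4ex>[l] \Symp^{w|_U}_{U,d}:p_*.
}\]
This adjunction is the restriction of one between $\pSymp^w_{B,d}$ and $\pSymp^{w|_U}_{U,d}$.
\end{theoremX}

The original proof passes through the following two facts. For us they are consequences of the proof.

\begin{corollaryX}[Cotangent bundles and moment maps]\label{Cor:B}
Let $p$, $d$, $w$ be as above.
\begin{enumerate}
\item \textup{(Calaque \cite{Cal2})} The cotangent bundle $\T^*_{U/B}[d]$ is symplectic over $B$, and its projection to $U$ is a Lagrangian fibration.
\item \textup{(Park \cite{Park})} For $N\in\Symp^{w|_U}_{U,d}$, the pushforward $p_*N$ is the Lagrangian intersection of the zero section with a canonical Lagrangian $\mu:N\to\T^*_{U/B}[d+1]$.
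\end{enumerate}
\end{corollaryX}

\subsection*{Differentiating the universal property}

We outline the argument. Write $\sA_S(T)$ for the space of $w$-locked $2$-forms on $T$ relative to $S$. The pushforward $P$ of $N$ is the universal stack over $N$ on which the given form relative to $U$ lifts to a form relative to $B$:
\begin{equation}\label{Eq:IntroUP}
\Map_U(T,P)\simeq\Map_U(T,N)\times_{\sA_U(T)}\sA_B(T).
\end{equation}
When $w=0$, one can think of a locked $2$-form as a primitive $\lambda$, taken modulo exact $1$-forms. Modulo exact $1$-forms, Cartan's formula reads $\mathcal{L}_v\lambda=\iota_v\ddr\lambda$. This suggests that the derivative of $\Map_U(T,P)\to\sA_B(T)$ is contraction with the $2$-form of $P$, so that the derivative of \eqref{Eq:IntroUP} is
\begin{equation}\label{Eq:IntroTS}
\TT_{P/U}\simeq\TT_{N/U}\times_{\LL_{T/U}[d]}\LL_{T/B}[d].
\end{equation}
We prove \eqref{Eq:IntroTS} in Proposition \ref{Prop:TS}. The only computation is
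\[\iota_{\partial/\partial\epsilon}\,\ddr(\epsilon\alpha)\big|_{\epsilon=0}=\alpha
\quad\text{for a $1$-form $\alpha$ on $T$}.\]
Taking $T$ to be a correspondence in \eqref{Eq:IntroTS} matches the Lagrangian conditions over $B$ and over $U$. Taking $T=P$ and dualizing shows that $P$ is symplectic.

\subsection*{Earlier work}

The proof below is simpler than that of \cite[\S2]{Park} in three respects:
\begin{enumerate}
\item (Cotangent bundles) In \cite{Park}, the non-degeneracy is imported from Corollary \ref{Cor:B}(1). That result is proved in \cite{Cal2} from the affine case in \cite{PTVV}, by induction on geometricity along smooth groupoids together with a $\mathbb{G}_m$-weight argument; it is extended to prestacks in \cite{CS}. Here the non-degeneracy is proved for all $N$ at once, without atlases, induction, or weights.
\item (Intersections) To pass from cotangent bundles to pushforwards, \cite{Park} develops Lagrangian correspondence fibrations and applies the double and triple Lagrangian intersection theorems \cite{PTVV,Ben}. There is no such passage here, and the proof of Theorem \ref{Thm:A} involves no $(d+1)$-shifted symplectic structure.
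\item (Categories) In \cite{Park}, the functor $p_*$ is built from the $(\infty,2)$-category of spans and then shown to preserve Lagrangian correspondences. We only exhibit a counit for each object, which makes both steps unnecessary.
\end{enumerate}
Park and You \cite[Prop.~1.6]{PY} have since given an $(\infty,1)$-categorical proof of a related adjunction between categories of Lagrangians. Those categories are constructed using the triple intersection theorem, and their application to cotangent bundles again takes \cite{Cal2} as input.

Three ingredients below are due to Park: the definition of $P$ and its description as a zero locus \cite[Prop.~2.3.1]{Park}, the resulting equivalence between spaces of correspondences \cite[\S2.1]{Park}, and the comparison of Lagrangian conditions by pasting squares \cite[Lem.~2.4.4]{Park}. We prove each in the form we need. The displayed computation is the classical one for the Liouville form. Our contribution is to obtain the non-degeneracy by differentiating \eqref{Eq:IntroUP}.

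\subsection*{Notation and conventions}

The ground field is $\C$, and all categorical notions are $\infty$-categorical. The category of derived stacks over $S$ is $\dSt_S$. For a complex of vector spaces $K$, put $|K|:=\Map(\C,K)$. Pullbacks of quasi-coherent complexes are often left implicit.

As in \cite{Park}, a morphism is {\em geometric} if it is relatively representable by derived Artin stacks, and {\em finitely presented} if it is also locally of finite presentation.\footnote{Since nothing is assumed quasi-compact, a perfect complex may have unbounded amplitude. So that total spaces are geometric, as is also needed in \cite{Park}, we allow an Artin stack to be a union of open substacks that are $n$-geometric for varying $n$ (cf.\ \cite{PY}). If one insists on a uniform $n$, and $\T^*_{U/B}[d+1]\to U$ is geometric in that sense, then our adjunction restricts to the smaller categories, since it does not change the stacks underlying correspondences.}
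We use the following standard facts (see \cite{TV}).
\begin{itemize}
\item Finitely presented morphisms have perfect cotangent complexes. They are stable under composition, base change, and passage to the diagonal.
\item For a perfect complex $E$ on $X$, the total space $\Tot(E)$ represents the functor $T\mapsto|\Gamma(T,E)|$ on $\dSt_X$. It is finitely presented over $X$, with relative tangent complex $E$. We put $\T^*_{U/B}[d]:=\Tot(\LL_{U/B}[d])$.
\end{itemize}

We fix $p:U\to B$, $d$, $w$ as in Theorem \ref{Thm:A} for the rest of the paper.

\section{Locked forms}\label{Sec:LF}

In this section, we recall the definitions behind the statement of Theorem \ref{Thm:A}: the locked forms (\S\ref{ss:DR}) and the symplectic categories (\S\ref{ss:Cat}).

\subsection{De Rham complexes}\label{ss:DR}

For a morphism of derived affine schemes $X\to S$, let $\DR(X/S)$ be the non-completed derived de Rham algebra with its Hodge filtration. For a morphism of derived stacks, put
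\begin{equation}\label{Eq:Kan}
\DR(X/S):=\varprojlim_{S'\to S}\ \varprojlim_{X'\to X\times_SS'}\DR(X'/S'),
\end{equation}
where $S'$ and $X'$ are affine. This filtered commutative algebra is contravariant in the arrow $X\to S$. It is the algebra of global sections of the de Rham complex in \cite[\S1.1]{Park}. Write
\[F^k(X/S):=\Fil^k\DR(X/S),\qquad\Omega^k:=(F^k/F^{k+1})[k].\]
We need three foundational properties.
\begin{enumerate}
\item[(F1)] $F^0(X/S)\simeq\Gamma(S,\O_S)$ is independent of $X$ (the Poincar\'e lemma), and $\Omega^0(X/S)\simeq\Gamma(X,\O_X)$ is independent of $S$.
\item[(F2)] If $X\to S$ is geometric, then $\Omega^k(X/S)\simeq\Gamma(X,\Lambda^k\LL_{X/S})$, compatibly with pullbacks and products (\cite[Prop.~1.14]{PTVV}, \cite[Thm.~2.6]{CS}).
\item[(F3)] The connecting map $\ddr:\Omega^k\to F^{k+1}[k+1]$ induces the de Rham differential $\ddr:\Omega^k\to\Omega^{k+1}$. It satisfies the Leibniz rule functorially: the associated graded of $\DR$ is a functor to graded mixed algebras \cite{CPTVV}.
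\end{enumerate}

From now on, $S$ stands for $B$ or $U$, and $(-)_{/U}$ denotes restriction from forms relative to $B$ to forms relative to $U$.

\begin{definition}[Locked forms, {\cite[\S1.1]{Park}}]
For $X\in\dSt_S$, the space of $d$-shifted {\em $w$-locked $2$-forms} is the fiber
\[\sA_S(X):=\fib\Big(|F^2(X/S)[d+2]|\to|F^0(X/S)[d+2]|,\ w|_S\Big).\]
The {\em underlying $2$-form} of $\theta_X\in\sA_S(X)$ is its image $\omega_X\in|\Omega^2(X/S)[d]|$.
\end{definition}

Put $Q:=(F^0/F^2)[d+2]$, and let $\bar w\in|Q(X/S)|$ be the image of $w$. The fiber sequence $F^2\to F^0\to F^0/F^2$ gives
\begin{equation}\label{Eq:Path}
\sA_S(X)\simeq\{\text{paths from $\bar w$ to $0$ in $|Q(X/S)|$}\}.
\end{equation}

Given a morphism $x:T\to X$ of finitely presented stacks over $S$ and a $2$-form $\omega\in|\Omega^2(X/S)[d]|$, we denote the contraction map by
\[\omega^x:x^*\TT_{X/S}\to x^*\LL_{X/S}[d]\to\LL_{T/S}[d],\qquad v\mapsto\omega(v,x_*(-)).\]

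\subsection{Symplectic categories}\label{ss:Cat}

The pairs $(X,\theta_X)$ with $X\in\dSt_S$ and $\theta_X\in\sA_S(X)$ form a category. It has fiber products, computed on the underlying stacks. Its category of spans \cite{Bar,Hau} is the {\em presymplectic category} $\pSymp_S:=\pSymp^{w|_S}_{S,d}$. Thus the space of morphisms $M\dashrightarrow M'$ is the groupoid of diagrams
\[M\xleftarrow{\ a\ }C\xrightarrow{\ c\ }M'\quad\text{in $\dSt_S$, with a path}\quad\gamma:a^*\theta_M\simeq c^*\theta_{M'}\quad\text{in $\sA_S(C)$},\]
and composition is given by fiber products.

Let $M$ and $M'$ be finitely presented over $S$. We call such a correspondence {\em non-degenerate} if $C$ is finitely presented over $S$ and the square
\begin{equation}\label{Eq:ND}
\vcenter{\xymatrix{
\TT_{C/S}\ar[r]^{c_*}\ar[d]_{a_*} & \TT_{M'/S}\ar[d]^{\omega_{M'}^c}\\
\TT_{M/S}\ar[r]^-{\omega_M^a} & \LL_{C/S}[d],
}}
\end{equation}
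which commutes via $\gamma$, is cartesian. We call $M$ {\em symplectic} if $\omega_M^{\id}:\TT_{M/S}\to\LL_{M/S}[d]$ is an equivalence. Note that this holds if and only if the identity correspondence of $M$ is non-degenerate.

A {\em Lagrangian correspondence} is a non-degenerate correspondence between symplectic objects. These are closed under composition (\cite[Thm.~4.4]{Cal1}, \cite[Prop.~14.12]{Hau}) and define the subcategory
\[\Symp_S:=\Symp^{w|_S}_{S,d}\subseteq\pSymp_S.\]

The functor $(M,\theta_M)\mapsto(M\times_BU,(\theta_M|_{M\times_BU})_{/U})$ preserves fiber products, so it induces the {\em pullback functor} $p^*:\pSymp_B\to\pSymp_U$. This functor sends $\Symp_B$ to $\Symp_U$, because cotangent complexes commute with base change.

\section{Presymplectic pushforwards}\label{Sec:Pre}

In this section, we construct the pushforward of a single object (\S\ref{ss:Lift}) and its counit (\S\ref{ss:Counit}). Both constructions follow \cite[\S2.1, \S2.3]{Park}.

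Throughout this section, $(N,\theta_N)$ is an arbitrary object of $\pSymp_U$.

\subsection{Universal lifts}\label{ss:Lift}

In this subsection, we represent the functor of lifts of $\theta_N$ to a form relative to $B$.

\begin{proposition}[Universal lifts]\label{Prop:Lift}
There exist a finitely presented morphism $r:P\to N$, a form $\theta_P\in\sA_B(P)$, and a path $\eta:(\theta_P)_{/U}\simeq r^*\theta_N$ such that the induced square
\begin{equation}\label{Eq:UP}
\vcenter{\xymatrix@C+1pc{
\Map_U(X,P)\ar[r]^{r\circ(-)}\ar[d]_{x\mapsto x^*\theta_P}\cart & \Map_U(X,N)\ar[d]^{f\mapsto f^*\theta_N}\\
\sA_B(X)\ar[r]_{(-)_{/U}} & \sA_U(X)
}}
\end{equation}
is cartesian for every $X\in\dSt_U$.
\end{proposition}

\begin{proof}
There is a fiber sequence, natural in $X$,
\[\Gamma(X,\LL_{U/B})\to\Omega^1(X/B)\to\Omega^1(X/U).\]
If $X\to U$ is geometric, this is the transitivity sequence of cotangent complexes, by (F2). In general, by \eqref{Eq:Kan} and the universality of colimits of prestacks, each term is the limit of the corresponding terms for $X'\to U\times_BB'\to B'$, over affine $B'\to B$ and affine $X'\to X\times_BB'$. These morphisms are geometric, and we take the limit of their transitivity sequences.

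Since $\Omega^0$ is independent of the base by (F1), we get a fiber sequence
\begin{equation}\label{Eq:Q}
\Gamma(X,\LL_{U/B})[d+1]\xrightarrow{\ j\ }Q(X/B)\to Q(X/U).
\end{equation}
Thus a section of $\LL_{U/B}[d+1]$ over $X$ is a point $q\in|Q(X/B)|$ together with a path from $q_{/U}$ to $0$. By \eqref{Eq:Path}, the pair $(\bar w,\theta_N)$ is such a section over $N$. Denote it by $\mu$, and let $P$ be its zero locus:
\[\mu:N\to\T^*_{U/B}[d+1],\qquad P:=N\times_{\mu,\T^*_{U/B}[d+1],0}U.\]
The projection $r:P\to N$ is a base change of the zero section, so it is finitely presented.

A lift of $f:X\to N$ to $P$ is a path from the pair $(\bar w,f^*\theta_N)$ to the zero pair. This is a path $\theta$ from $\bar w$ to $0$ in $|Q(X/B)|$, that is, a point of $\sA_B(X)$, together with an equivalence $\theta_{/U}\simeq f^*\theta_N$. Hence $P$ represents the fiber product in \eqref{Eq:UP}. We take $(\theta_P,\eta)$ to be the pair corresponding to $\id_P$.
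\end{proof}

\subsection{Counits}\label{ss:Counit}

In this subsection, we regard $(P,\theta_P)$ as an object of $\pSymp_B$. The graph of $P\to U$, the map $r$, and the path $\eta$ form a correspondence over $U$,
\[e:=\big(P\times_BU\longleftarrow P\xrightarrow{\ r\ }N\big):p^*P\dashrightarrow N.\]

\begin{proposition}[Transposition]\label{Prop:Transpose}
For every $M\in\pSymp_B$, the map
\[\Map_{\pSymp_B}(M,P)\to\Map_{\pSymp_U}(p^*M,N),\qquad C\mapsto C^\#:=e\circ p^*C\]
is an equivalence.
\end{proposition}

\begin{proof}
Let $C$ be given by $a:C\to M$, $c:C\to P$, and $\gamma$. The stack underlying $C^\#$ is $(C\times_BU)\times_{P\times_BU}P\simeq C$, viewed over $U$ through $c$. Hence
\begin{equation}\label{Eq:Sharp}
C^\#=\big(M\times_BU\longleftarrow C\xrightarrow{\ rc\ }N\big),\quad\text{with the path }c^*\eta\circ\gamma_{/U}.
\end{equation}
In particular, $C\mapsto C^\#$ is a map over the groupoid of pairs $(C,a)$, where $C\in\dSt_U$ and $a:C\to M$ is a morphism over $B$. On the fibers over $(C,a)$, it is the map
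\[\Map_U(C,P)\times_{\sA_B(C)}\{a^*\theta_M\}\to\Map_U(C,N)\times_{\sA_U(C)}\{(a^*\theta_M)_{/U}\}\]
between the vertical fibers of the cartesian square \eqref{Eq:UP}. This is an equivalence.
\end{proof}

\section{Symplectic pushforwards}\label{Sec:SP}

In this section, we prove Theorem \ref{Thm:A}. We differentiate the square \eqref{Eq:UP} (\S\ref{ss:TS}) and read off the non-degeneracy from the result (\S\ref{ss:Adj}). Corollary \ref{Cor:B} is deduced at the end (\S\ref{ss:Cot}).

Throughout this section, $N\in\pSymp_U$ is finitely presented over $U$, and $P$, $r$, $\theta_P$, $\eta$, $e$ are as in \S\ref{Sec:Pre}. Then $P$ is finitely presented over $U$ and over $B$.

\subsection{Tangent squares}\label{ss:TS}

In this subsection, we establish the key step. The path $\eta$ identifies $\omega_P$ with $r^*\omega_N$ as pairings on $\TT_{P/U}$. So every finitely presented morphism $x:T\to P$ gives a commutative square of perfect complexes on $T$,
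\[\Sigma_x:\qquad\vcenter{\xymatrix{
\TT_{P/U}\ar[r]^{r_*}\ar[d]_{\omega_P^x} & \TT_{N/U}\ar[d]^{\omega_N^{rx}}\\
\LL_{T/B}[d]\ar[r] & \LL_{T/U}[d],
}}\]
where $\omega_P^x$ is restricted along $\TT_{P/U}\to\TT_{P/B}$.

\begin{proposition}[Tangent squares]\label{Prop:TS}
The square $\Sigma_x$ is cartesian.
\end{proposition}

We first describe the first-order variations of locked forms. Let $T$ be any finitely presented stack over $U$. We use the following notation, all of which is natural with respect to the restriction from $S=B$ to $S=U$.
\begin{itemize}
\item Put $\bbD:=\Spec(\C[\epsilon]/\epsilon^2)$ and $T[\epsilon]:=T\times\bbD$, with the inclusion $i:T\to T[\epsilon]$ and the projection $\pi:T[\epsilon]\to T$. We view $T[\epsilon]$ over $U$ through $\pi$.
\item For $G=F^k$ or $\Omega^k$, put $\dot G(T/S):=\cof\big(\pi^*:G(T/S)\to G(T[\epsilon]/S)\big)$. Since $\pi i=\id$, the map $i^*$ and the quotient map give a splitting
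\begin{equation}\label{Eq:Split}
G(T[\epsilon]/S)\simeq G(T/S)\oplus\dot G(T/S).
\end{equation}
\item Let $\partial:\O_T\to i^*\TT_{T[\epsilon]/T}\to i^*\TT_{T[\epsilon]/S}$ be the tangent vector $\partial/\partial\epsilon$. Define
\[\iota:\Omega^2(T[\epsilon]/S)\to\Omega^1(T/S),\qquad\omega\mapsto\omega(\partial,i_*(-)).\]
Since $\pi_*\partial\simeq0$, it factors through $\dot\Omega^2(T/S)$. We also write $\iota$ for the composite $\dot F^2(T/S)[2]\to\dot\Omega^2(T/S)\to\Omega^1(T/S)$.
\end{itemize}

\begin{lemma}[Cartan's formula]\label{Lem:Cartan}
The following square is cartesian:
\[\xymatrix{
\dot F^2(T/B)[2]\ar[r]\ar[d]_{\iota} & \dot F^2(T/U)[2]\ar[d]^{\iota}\\
\Omega^1(T/B)\ar[r] & \Omega^1(T/U).
}\]
\end{lemma}

\begin{proof}
Write $\Delta G:=\fib(G(T/B)\to G(T/U))$. We must show that $\Delta\iota$ is an equivalence. Consider the maps, natural in $S$,
\[\Omega^1(T/S)\xrightarrow{\ \epsilon\ }\dot\Omega^1(T/S)\xrightarrow{\ \ddr\ }\dot F^2(T/S)[2]\xrightarrow{\ \iota\ }\Omega^1(T/S),\]
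where the first one sends $\alpha$ to $\epsilon\cdot\pi^*\alpha$.
\begin{enumerate}
\item {\em $\Delta\epsilon$ is an equivalence.} By the transitivity sequences for $T$ and $T[\epsilon]$, it is multiplication by $\epsilon$ from $V:=\Gamma(T,\LL_{U/B})$ to $\cof(V\to V\otimes\C[\epsilon]/\epsilon^2)$.
\item {\em $\Delta\ddr$ is an equivalence.} The cofiber of $\ddr$ is $\dot F^1[2]$. By (F1), we have $\dot F^0\simeq0$, and so $\dot F^1\simeq\dot\Omega^0[-1]$. By (F1) again, $\Delta\dot\Omega^0\simeq0$.
\item {\em The composite is the identity, naturally in $S$.}\footnote{Other conventions for connecting maps or for $\Lambda^2\LL\to\LL^{\otimes2}$ multiply it by a non-zero constant, which does not affect the argument.} The Leibniz rule (F3) for the product $\DR(\bbD/\Spec\,\C)\otimes\DR(T/S)\to\DR(T[\epsilon]/S)$, which is natural in $S$, gives
\[\ddr(\epsilon\cdot\pi^*\alpha)\simeq\ddr\epsilon\wedge\pi^*\alpha+\epsilon\cdot\pi^*\ddr\alpha\]
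as maps $\Omega^1(T/S)\to\Omega^2(T[\epsilon]/S)$. The contraction $\iota$ kills the second term, as $i^*\epsilon=0$. It sends the first term to $\alpha$, as $\ddr\epsilon(\partial)=1$ and $\pi_*\partial\simeq0$. These three identities are pulled back from $\bbD$, so they do not depend on $S$.
\end{enumerate}
By two-out-of-three, $\Delta\iota$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:TS}]
{\em Step 1: Differentiation.}
Restriction along $i$ maps the cartesian square \eqref{Eq:UP} for $T[\epsilon]$ to the one for $T$. Take the fibers over $x\in\Map_U(T,P)$ and its images in the other three corners. These fibers form a cartesian square, and we can identify them as follows.
\begin{itemize}
\item By the definition of the cotangent complex, $\tilde v\mapsto v:=\tilde v_*\partial$ identifies the space of extensions $\tilde v:T[\epsilon]\to P$ of $x$ over $U$ with $|\Gamma(T,\TT_{P/U})|$. The same holds for $N$.
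\item By (F1), we have $F^0(T[\epsilon]/S)\simeq F^0(T/S)$. So each fiber of $\sA_S(T[\epsilon])\to\sA_S(T)$ is a fiber of $|F^2(T[\epsilon]/S)[d+2]|\to|F^2(T/S)[d+2]|$. By \eqref{Eq:Split}, the quotient map identifies it with $|\dot F^2(T/S)[d+2]|$.
\end{itemize}
This gives the upper cartesian square below, and Lemma \ref{Lem:Cartan} gives the lower one:
\begin{equation}\label{Eq:Diff}
\vcenter{\xymatrix{
{|\Gamma(T,\TT_{P/U})|}\ar[r]\ar[d]_{v\mapsto\tilde v^*\theta_P}\cart & {|\Gamma(T,\TT_{N/U})|}\ar[d]^{v\mapsto\tilde v^*\theta_N}\\
{|\dot F^2(T/B)[d+2]|}\ar[r]\ar[d]_{\iota}\cart & {|\dot F^2(T/U)[d+2]|}\ar[d]^{\iota}\\
{|\Gamma(T,\LL_{T/B}[d])|}\ar[r] & {|\Gamma(T,\LL_{T/U}[d])|}.
}}
\end{equation}

\medskip\noindent{\em Step 2: The outer square is $|\Gamma(T,\Sigma_x)|$.}
By (F2), pulling back a $2$-form means precomposing it with the tangent map. So if $\tilde v:T[\epsilon]\to Y$ extends $y:T\to Y$, where $Y$ is finitely presented over $U$, and $\omega$ is a $2$-form on $Y$ relative to $S$, then
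\[\iota(\tilde v^*\omega)\simeq\omega(\tilde v_*\partial,\tilde v_*i_*(-))\simeq\omega(v,y_*(-))=\omega^y(v).\]
This is just the chain rule, so it is functorial in $v$, $\omega$, $Y$, and $S$. Applied to $\omega_P$ and $\omega_N$, it identifies the vertical composites in \eqref{Eq:Diff} with $\omega_P^x$ and $\omega_N^{rx}$. Applied to the path $\eta$, it identifies the homotopy $\iota(\tilde v^*\eta)$ filling the outer square with the homotopy $\eta(v,x_*(-))$ filling $\Sigma_x$.

\medskip\noindent{\em Step 3: From spaces to complexes.}
Let $K$ be the total fiber of $\Sigma_{\id_P}$, a perfect complex on $P$. The square $\Sigma_x$ is obtained by stacking $x^*\Sigma_{\id_P}$ on
\[\xymatrix{
\LL_{P/B}[d]\ar[r]\ar[d]\cart & \LL_{P/U}[d]\ar[d]\\
\LL_{T/B}[d]\ar[r] & \LL_{T/U}[d],
}\]
which is cartesian because both rows have fiber $\LL_{U/B}[d]$. Hence the total fiber of $\Sigma_x$ is $x^*K$. By Steps 1 and 2, the space
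\[\Map_P(T,\Tot(K))\simeq|\Gamma(T,x^*K)|\]
is contractible for every finitely presented $x:T\to P$. Thus $\Tot(K)$ is a final object among finitely presented stacks over $P$, that is, $\Tot(K)\to P$ is an equivalence. Its relative tangent complex $K$ therefore vanishes, and so does $x^*K$.
\end{proof}

\subsection{Symplectic adjunctions}\label{ss:Adj}

In this subsection, we use Proposition \ref{Prop:TS} twice, once by pasting and once by dualizing. The first use is modeled on \cite[Lem.~2.4.4]{Park}. It does not require any of $M$, $N$, $P$ to be symplectic.

\begin{lemma}[Non-degeneracy of transposes]\label{Lem:Paste}
Let $M\in\pSymp_B$ be finitely presented over $B$. A correspondence $C:M\dashrightarrow P$ is non-degenerate over $B$ if and only if $C^\#:p^*M\dashrightarrow N$ is non-degenerate over $U$.
\end{lemma}

\begin{proof}
Since $p$ and its diagonal are finitely presented, $C$ is finitely presented over $B$ if and only if it is so over $U$. Assume that this holds. Then $c:C\to P$ is finitely presented too, and we have a diagram of perfect complexes on $C$,
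\[\xymatrix@C+1pc{
\TT_{C/U}\ar[r]\ar[d]\ar@{}[rd]|{\mathrm{(I)}} & \TT_{P/U}\ar[r]\ar[d]\ar@{}[rdd]|{\Sigma_c} & \TT_{N/U}\ar[dd]^{\omega_N^{rc}}\\
\TT_{C/B}\ar[r]\ar[d]\ar@{}[rd]|{\mathrm{(II)}} & \TT_{P/B}\ar[d]^{\omega_P^c} & \\
\TT_{M/B}\ar[r]_-{\omega_M^a} & \LL_{C/B}[d]\ar[r] & \LL_{C/U}[d].
}\]
Here (II) is the square \eqref{Eq:ND} for $C$. The outer square commutes via $c^*\eta\circ\gamma_{/U}$, and $\TT_{M/B}\simeq\TT_{p^*M/U}$ on $C$. So by \eqref{Eq:Sharp}, the outer square is the square \eqref{Eq:ND} for $C^\#$.

The square (I) is cartesian, since both of its columns have cofiber $\TT_{U/B}$. The square $\Sigma_c$ is cartesian by Proposition \ref{Prop:TS}. In a stable category, pasting with a cartesian square does not change the total fiber. Hence (II) is cartesian if and only if the outer square is.
\end{proof}

\begin{lemma}[Non-degeneracy of counits]\label{Lem:Dual}
If $N$ is symplectic, then $e:p^*P\dashrightarrow N$ is non-degenerate.
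\end{lemma}

\begin{proof}
Let $u:\TT_{P/U}\to\TT_{P/B}$ be the canonical map, and abbreviate $\omega^{\id}$ to $\omega$. Apply $(-)\dual[d]$ to the cartesian square $\Sigma_{\id_P}$. The forms $\omega_P$, $\omega_N$ and the path $\eta$ come from exterior squares, so transposition multiplies all three by the same sign. Up to this sign, we obtain the cartesian square
\[\xymatrix@C+1.5pc{
\TT_{P/U}\ar[r]^-{\omega_N\circ r_*}\ar[d]_{u}\cart & \LL_{N/U}[d]\ar[d]^{(r_*)\dual}\\
\TT_{P/B}\ar[r]_-{u\dual\circ\omega_P} & \LL_{P/U}[d],
}\]
which commutes via $\eta$. Replace the upper right corner by $\TT_{N/U}$, using the equivalence $\omega_N:\TT_{N/U}\simeq\LL_{N/U}[d]$. The result is the square \eqref{Eq:ND} for $e$.
\end{proof}

We conclude with the pointwise criterion for adjoints \cite[Prop.~6.1.11]{Cis}: a functor $L$ has a right adjoint if, for each object $N$ of its target, there are an object $P$ and a morphism $e:LP\to N$ such that $e\circ L(-):\Map(M,P)\to\Map(LM,N)$ is an equivalence for all $M$. The right adjoint then sends $N$ to $P$, with counit $e$.

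\begin{proof}[Proof of Theorem \ref{Thm:A}]
By Proposition \ref{Prop:Transpose} and the criterion, $p^*:\pSymp_B\to\pSymp_U$ has a right adjoint $N\mapsto P$, with counit $e$.

Now let $N$ be symplectic. By Lemma \ref{Lem:Dual}, the correspondence $e=(\id_P)^\#$ is non-degenerate. By Lemma \ref{Lem:Paste} for $M=P$, so is $\id_P$. Thus $P$ is symplectic and $e$ is a morphism of $\Symp_U$. For any $M\in\Symp_B$, Lemma \ref{Lem:Paste} shows that the equivalence of Proposition \ref{Prop:Transpose} restricts to an equivalence
\[e\circ p^*(-):\Map_{\Symp_B}(M,P)\xrightarrow{\ \simeq\ }\Map_{\Symp_U}(p^*M,N)\]
between unions of connected components. By the criterion, $p^*:\Symp_B\to\Symp_U$ has a right adjoint as well.

On objects of $\Symp_U$, the two right adjoints have the same values and the same counits. So the canonical natural transformation between them is an equivalence, and the symplectic adjunction is the restriction of the presymplectic one.
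\end{proof}

\subsection{Cotangent bundles and moment maps}\label{ss:Cot}

In this subsection, we recover the description of $p_*N$ as a Lagrangian intersection.

\begin{proof}[Proof of Corollary \ref{Cor:B}]
(1) Take $w=0$ and $N=(U,0)$. Then $\mu=0$, so $P=\T^*_{U/B}[d]$. By construction, $\theta_P$ is the loop in $|Q(P/B)|$ obtained by applying the map $j$ in \eqref{Eq:Q} to the tautological section. Hence $\omega_P$ is, up to sign, the de Rham differential of the Liouville form. It is non-degenerate by Theorem \ref{Thm:A}. Since $\TT_{N/U}=0$, Proposition \ref{Prop:TS} says that
\[\TT_{P/U}\to\LL_{P/B}[d]\to\LL_{P/U}[d]\]
is a fiber sequence, which is the condition for $P\to U$ to be a Lagrangian fibration.

(2) We argue as in \cite[Cor.~3.1.3]{Park}. By \eqref{Eq:Path} for the shift $d+1$ and the function $0$, the space $|Q(X/S)|$ is the space of $(d+1)$-shifted $0$-locked $2$-forms. So the path $\theta_N$ makes $N$ a correspondence
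\[p^*(B,\bar w)\dashrightarrow(U,0)\quad\text{in}\quad\pSymp^0_{U,d+1}.\]
Its square \eqref{Eq:ND} has two zero corners and encodes the map $\pm\omega_N:\TT_{N/U}\to\LL_{N/U}[d]$, so it is Lagrangian. By Theorem \ref{Thm:A} and (1), it is the transpose of a Lagrangian correspondence
\[(B,\bar w)\longleftarrow N\longrightarrow\T^*_{U/B}[d+1].\]
By the proof of Proposition \ref{Prop:Transpose}, the second map classifies the pair $(\bar w,\theta_N)$. Thus it is $\mu$, and its isotropic structure is the tautological path $\bar w\simeq j(\mu)$. The zero section is the special case $w=0$, $N=(U,0)$. Finally, on the intersection $P$ of these two Lagrangians, $\theta_P$ was defined as the path $\bar w\simeq j(\mu)\simeq j(0)\simeq0$. This is the concatenation of the two isotropic structures, which is the form on a Lagrangian intersection.
\end{proof}

\end{document}
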